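\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{Opt}}

\title{Online Throughput Maximization with Commitment:\\ Tight Bounds for the Entire Range of Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with deadlines arrive online, and a preemptive scheduler has to complete as many of them as possible. The window of each job is at least $1+\eps$ times its processing time. In the $\delta$-commitment model, the scheduler must promise to complete a job, or give it up, before the job's slack falls below $\delta$ times its processing time. For unrelated machines, Eberle, Megow, and Schewior obtained the competitive ratio $\OO(1/(\eps-\max\{\delta,\eps/2\}))$ against a non-migratory optimum. This bound diverges as $\delta$ approaches $\eps$.

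We show that the optimal competitive ratio is, up to constant factors, independent of $\delta$, and we determine it. For $\eps\le\frac12$ and all $0\le\delta\le\eps$, it is (i) $\Theta(1/\eps)$ for deterministic algorithms on unrelated machines, (ii) $\Theta(\log(1/\eps))$ for randomized algorithms on unrelated machines and on any number of identical machines, and (iii) $\Theta(k\eps^{-1/k})$ with $k=\min\{m,\lceil\log(1/\eps)\rceil\}$ for deterministic algorithms on $m$ identical machines. For $\eps>\frac12$ it is constant. The same bounds hold for commitment upon admission. Our algorithms never migrate a job, yet all guarantees hold against a migratory optimum, also on unrelated machines.
\end{abstract}

\section{Introduction}

We study online admission control on $m$ unrelated machines. A job~$j$ is revealed at its \emph{release date}~$r_j$, together with its \emph{deadline}~$d_j$ and its \emph{processing time}, or \emph{size}, $p_{ij}\in(0,\infty]$ on each machine~$i$. Machine~$i$ is \emph{eligible} for~$j$ if $p_{ij}<\infty$. On \emph{identical} machines, $p_{ij}=p_j$ for all~$i$. At any time, a machine processes at most one job and a job runs on at most one machine. Preemption is free. If $j$ spends $q_{ij}$ units of its \emph{window} $[r_j,d_j)$ on machine~$i$, then it \emph{completes} if $\sum_i q_{ij}/p_{ij}\ge1$. A schedule is \emph{non-migratory} if every job uses only one machine. The objective is the \emph{throughput}, the number of completed jobs.

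Let $\opt$ be the largest throughput of an offline schedule, \emph{with migration allowed}. An online algorithm is $c$-\emph{competitive} if its throughput is at least $\opt/c$ on every finite instance. For a randomized algorithm we take the expected throughput against an oblivious adversary. We make the usual assumption that the instance has a known \emph{slack} $\eps>0$, that is, $d_j-r_j\ge(1+\eps)p_{ij}$ whenever $i$ is eligible for~$j$.

A scheduler \emph{commits} to a job by promising irrevocably to complete it. Only such jobs count towards its throughput, and a randomized scheduler has to keep its promises for every outcome of its random choices. The literature~\cite{LucierMNY13,AzarKLMNY15,ChenEMSS20,EberleMS23} considers two rules for when the promise is due.
\begin{enumerate}[label=(\roman*)]
\item \emph{Commitment upon admission}: no later than the first start of the job.
\item \emph{$\delta$-commitment}, for $0\le\delta\le\eps$: no later than $d_j-(1+\delta)p_{ij}$, where the machine~$i$ that will process~$j$ is part of the promise.
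\end{enumerate}
Eberle, Megow, and Schewior~\cite{EberleMS23} introduced the \emph{blocking algorithm} for both models. For $\eps\le1$ and $\delta<\eps$, it is $\OO\big(\frac1{\eps-\delta'}\big)$-competitive against a non-migratory optimum, where $\delta'=\frac\eps2$ in model~(i) and $\delta'=\max\{\delta,\frac\eps2\}$ in model~(ii). This is optimal for deterministic algorithms on unrelated machines if $\delta\le\frac\eps2$. The bound diverges for $\delta\to\eps$. That looks unavoidable, since the model then resembles commitment upon arrival, for which no algorithm is competitive~\cite{ChenEMSS20}. The authors of~\cite{EberleMS23} also ask whether randomization helps, whether several identical machines allow a constant ratio under commitment, and whether their guarantee extends to migratory schedules on unrelated machines.

We show that the divergence is avoidable, even at $\delta=\eps$, and we answer these three questions with bounds that are tight up to constant factors.

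\subsection{Related work}

\paragraph{Online scheduling without commitment.}
Without slack, deterministic algorithms on one machine have unbounded competitive ratio~\cite{BaruahHS94}. A constant ratio becomes possible with randomization~\cite{KalyanasundaramP03} or with $m\ge2$ identical machines~\cite{MoseleyPSZ22}. With slack $\eps\le1$, the deterministic single-machine ratio is $\Theta(1/\eps)$~\cite{ChenEMSS20}. The upper bound was extended to unrelated machines in~\cite{EberleMS23} and to weighted jobs by Eberle~\cite{Eberle24}, improving on Lucier et al.~\cite{LucierMNY13}.

\paragraph{Online scheduling with commitment.}
Chen et al.~\cite{ChenEMSS20} gave the first guarantees for unit weights and small slack on one machine: $\OO(1/\eps^2)$ in model~(i) and $\OO(\eps/((\eps-\delta)\delta^2))$ in model~(ii). These were superseded by~\cite{EberleMS23}. We know of no later improvement, including for identical machines and for randomized algorithms. With arbitrary weights, deterministic algorithms are competitive only if the slack is large~\cite{AzarKLMNY15,ChenEMSS20}. Lower bounds for randomized committed schedulers on one machine appear in~\cite{LiptonT94,ChenEMSS20}.

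If the objective is the total processing time of the completed jobs, then even commitment upon arrival is tractable. Schwiegelshohn and Schwiegelshohn~\cite{SchwiegelshohnS19} prove nearly matching bounds of order $m((1+1/\eps)^{1/m}-1)$ for $m$ identical machines with migration and $\eps\le1$; see also Lee~\cite{Lee03} for a non-preemptive model. We find the same order of growth for the number of completed jobs.

\paragraph{The benefit of migration.}
On identical machines, migration increases the offline optimum by at most a constant factor~\cite{KalyanasundaramP01}, in fact by at most $2-1/m$~\cite{MegowZ26}. The preprint of~\cite{Eberle24} appeals to a similar constant for unrelated machines to state its commitment-free guarantee against a migratory optimum. However, Karakostas and Kolliopoulos~\cite{KarakostasK26} show that without a slack assumption the worst-case factor on unrelated machines is $\Theta(\sqrt n)$ for $n$ jobs, and they list the guarantees of~\cite{EberleMS23,Eberle24} as holding against the non-migratory optimum. Our analysis compares with migratory schedules directly.

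\subsection{Our results and techniques}

We call an algorithm \emph{fully committed} if it is non-migratory and commits to each job~$j$ and its machine~$i$ no later than the first start of~$j$ and no later than $d_j-(1+\eps)p_{ij}$. Such an algorithm is valid for commitment upon admission and for $\delta$-commitment with every $\delta\in[0,\eps]$. Logarithms are to base~$2$ unless indicated, and all hidden constants are absolute. Our main result removes the dependence on~$\delta$ from the main theorem of~\cite{EberleMS23} and strengthens its benchmark.

\begin{theorem}\label{thm:det}
For every $\eps>0$, there is a deterministic fully committed algorithm for unrelated machines that is $\OO\big(1+\frac1\eps\big)$-competitive against a migratory optimum.
\end{theorem}

This is consistent with the impossibility of commitment upon arrival. For $\delta=\eps$, a job whose window has length exactly $(1+\eps)p_j$ must be decided on arrival, but a job with a longer window may wait.

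Theorem~\ref{thm:det} gives a constant ratio for $\eps>\frac12$. For smaller slack, both randomization and parallelism give substantial further improvements.

\begin{theorem}\label{thm:rand}
For $0<\eps\le\frac12$, there is a randomized fully committed algorithm for unrelated machines that is $\OO\big(\log\frac1\eps\big)$-competitive against a migratory optimum.
\end{theorem}

\begin{theorem}\label{thm:ident}
Let $0<\eps\le\frac12$ and $k=\min\{m,\lceil\log\frac1\eps\rceil\}$. There is a deterministic fully committed algorithm for $m$ identical machines that is $\OO\big(k\eps^{-1/k}\big)$-competitive against a migratory optimum.
\end{theorem}

The last ratio is $\OO(1/\sqrt\eps)$ on two machines and decreases to $\OO(\log\frac1\eps)$ on $\log\frac1\eps$ or more machines. All three theorems are best possible, even under the weakest commitment requirement.

\begin{theorem}\label{thm:lower}
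Let $0<\eps\le\frac12$, $m\ge1$, and $k=\min\{m,\lceil\log\frac1\eps\rceil\}$. Consider $m$ identical machines and either commitment upon admission or $\delta$-commitment for any $\delta\in[0,\eps]$. Every randomized algorithm has competitive ratio $\Omega\big(\log\frac1\eps\big)$, and every deterministic algorithm has competitive ratio $\Omega\big(k\eps^{-1/k}\big)$. This holds even if the algorithm may migrate jobs.
\end{theorem}

The case $m=1$ applies to unrelated machines, since an instance may have only one eligible machine; the resulting deterministic bound $\Omega(1/\eps)$ is already in~\cite{ChenEMSS20}. Table~\ref{tab:results} summarizes the results. In view of~\cite{KalyanasundaramP03,MoseleyPSZ22}, commitment provably raises the competitive ratio for randomized algorithms on identical machines and for deterministic algorithms on $m\ge2$ identical machines.

\begin{table}[t]
\centering
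\begin{tabular}{lll}
\toprule
Setting & Previous upper bound~\cite{EberleMS23} & This paper\\
\midrule
deterministic, unrelated & $\OO(1/(\eps-\delta'))$, non-migratory optimum & $\Theta(1/\eps)$\\
randomized, unrelated & $\OO(1/(\eps-\delta'))$, non-migratory optimum & $\Theta(\log(1/\eps))$\\
deterministic, $m$ identical & $\OO(1/(\eps-\delta'))$ & $\Theta(k\eps^{-1/k})$\\
randomized, $m$ identical & $\OO(1/(\eps-\delta'))$ & $\Theta(\log(1/\eps))$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios with commitment for $\eps\le\frac12$, where $k=\min\{m,\lceil\log\frac1\eps\rceil\}$. The last column holds for all $\delta\in[0,\eps]$ and against a migratory optimum.}\label{tab:results}
\end{table}

Since every outcome of the algorithm in Theorem~\ref{thm:rand} is non-migratory, we also obtain an offline statement that complements~\cite{KarakostasK26}.

\begin{corollary}
On unrelated machines with slack $\eps\le\frac12$, migration increases the maximum number of completed jobs by a factor of at most $\OO\big(\log\frac1\eps\big)$.
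\end{corollary}

All upper bounds come from one algorithm. From~\cite{LucierMNY13,ChenEMSS20,EberleMS23} we keep the principles that short jobs have priority and that concurrent jobs have very different sizes. The blocking algorithm never admits a long job while a shorter one is in charge of the machine. Its analysis therefore relies on the time $(\eps-\delta)p_{ij}$ for which a job can wait. Our algorithm may admit a long job on top of short ones, and it replaces blocking periods by a test on the past. A job of size~$p$ passes the test if the jobs of size at most $2p$ admitted during the last $p/\theta$ time units have total size below $p/4$. Here $\theta$ is a small parameter. The test has two effects.
\begin{enumerate}
\item The smaller jobs that overlap an admitted job of size~$p$ have total size $\OO(\theta p)$. Distributing jobs over $k$ machines lets us iterate this estimate $k$ times, so $\theta\approx\eps^{1/k}$ suffices to keep all commitments.
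\item A job that fails the test can be charged to the recently admitted jobs in proportion to their sizes. These charges decay geometrically over the size scales, and no waiting time is needed.
\end{enumerate}
The first effect is proved with the disjoint-subset argument used for sparse families in harmonic analysis~\cite{LernerN19}. The second is expressed by prices on machine time, in the spirit of the dual-fitting analyses in~\cite{LucierMNY13,AzarKLMNY15}. For Theorem~\ref{thm:rand} we simulate several copies of each machine and follow one at random, as in the classify-and-select paradigm~\cite{AwerbuchBFR94,LiptonT94}. We have not optimized constants.

\subsection*{Outline of the paper}
Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:complete} shows that it keeps its commitments. Section~\ref{sec:price} bounds the number of jobs it misses and proves Theorems~\ref{thm:det} to~\ref{thm:ident}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

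\section{The look-back algorithm}\label{sec:alg}

Assume $0<\eps\le1$; larger slack is reduced to this case in Section~\ref{sec:final}. The \emph{look-back algorithm} has an integer parameter $k\ge1$ and works on disjoint \emph{pools}, each consisting of at least $k$ identical machines. We write $p_{gj}$ for the size of job~$j$ on the machines of pool~$g$. For Theorem~\ref{thm:det}, one may think of $k=1$ and of each machine as its own pool. We set
\[
\theta:=\frac{\eps^{1/k}}{32},\qquad\text{so that}\qquad \theta\le\frac1{32},\qquad (16\theta)^k\le\frac\eps2,\qquad \theta^k<\frac\eps4 .
\]

The algorithm \emph{admits} a job~$j$ at most once, at a time~$a_j$ and to one machine of one pool~$g$. At this moment it commits to~$j$. For an admitted job we abbreviate $p_j:=p_{gj}$, and for a set~$F$ of admitted jobs we let $p(F):=\sum_{j\in F}p_j$. Each admitted job has an \emph{active interval} and a \emph{look-back interval},
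\[
S(j):=[a_j,\,a_j+2p_j)\qquad\text{and}\qquad I(j):=(a_j-p_j/\theta,\,a_j].
\]
Neither is ever modified. Job~$j$ is \emph{active} at the times in $S(j)$, whether or not it has already completed.

\paragraph{Scheduling jobs.}
Each machine runs the smallest unfinished job admitted to it. Ties are broken in favor of the job admitted first.

\paragraph{Admitting jobs.}
A job~$x$ is \emph{available} for an eligible pool~$g$ at time~$\tau$ if it has not been admitted and
\[
r_x\le\tau\le d_x-(1+\eps)p_{gx}.
\]
By the slack assumption, this range of times is nonempty. Let $p=p_{gx}$. An available job~$x$ is \emph{admissible} for~$g$ if the following conditions hold. They refer only to the jobs admitted to pool~$g$ so far.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} No active job~$j$ has $\theta p\le p_j\le p/\theta$.
\item\label{A2} The jobs~$j$ with $p_j\le2p$ and $a_j>\tau-p/\theta$ have total size less than $p/4$.
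\item\label{A3} Some machine of the pool is \emph{open} for~$x$. A machine is open unless it has an active job~$j$ such that
\begin{enumerate}[label=(\alph*)]
\item $j$ is among the $k-1$ smallest active jobs of the pool that have size greater than~$p$ (all of them, if there are fewer), or
\item $\eps p/4<p_j<p$.
\end{enumerate}
\end{enumerate}
As long as some job is admissible for some pool, the algorithm admits it to an open machine of that pool. All choices are arbitrary. Figure~\ref{fig:alg} summarizes the algorithm.

\begin{figure}[t]
\caption{Look-back algorithm}\label{fig:alg}
\medskip
\begin{algorithmic}
\STATE \textbf{Scheduling Routine:} Each machine runs its smallest unfinished admitted job.\smallskip
\STATE \textbf{Events:} Call the Admission Routine at every release date, at the end of every active interval, and at every time $a_j+p_{gx}/\theta$, where $j$ was admitted to pool $g$ and $x$ is a job released by then.\smallskip
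\STATE \textbf{Admission Routine} at time $\tau$:
\WHILE{some job $x$ is available for some pool $g$ and satisfies \ref{A1}, \ref{A2}, and \ref{A3}}
\STATE admit $x$ to a machine of $g$ that is open for $x$, commit to $x$, and set $a_x\leftarrow\tau$
\ENDWHILE
\end{algorithmic}
\end{figure}

There are polynomially many events. Between two consecutive events no job becomes available, and the sets of jobs appearing in \ref{A1}--\ref{A3} do not change. Hence the algorithm has the following property.
\begin{enumerate}[label=($*$)]
\item\label{star} If $x$ is never admitted, then at every time~$\tau$ at which $x$ is available for a pool, one of \ref{A1}--\ref{A3} fails with respect to all jobs admitted to this pool at or before~$\tau$.
\end{enumerate}

We record two consequences of \ref{A1}. The first also shows that active jobs have distinct sizes, so \ref{A3} is unambiguous.

\begin{lemma}\label{lem:sep}
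Let $y\ne j$ be admitted to the same pool with $p_y\le p_j$. If $S(y)\cap S(j)\ne\emptyset$, then $p_y<\theta p_j$.
\end{lemma}
\begin{proof}
The job admitted first is active when the other one is admitted, so \ref{A1} applies.
\end{proof}

\begin{lemma}\label{lem:open}
Suppose that a job of size~$p$ satisfies \ref{A1} but not \ref{A3}. Then the pool has at most $2k-2$ machines, and it has an active job~$j$ with $\eps p/4<p_j<p$.
\end{lemma}
\begin{proof}
Clause~(a) closes at most $k-1$ machines. The pool has at least $k$ machines, so clause~(b) applies to some job. By \ref{A1} and Lemma~\ref{lem:sep}, the $\ell$-th largest active job of size below~$p$ has size less than $\theta^\ell p$. As $\theta^k<\eps/4$, clause~(b) also closes at most $k-1$ machines.
\end{proof}

\subsection*{Roadmap for the analysis}
Admission decisions do not depend on the schedule, so the analysis has two independent parts, as in~\cite{ChenEMSS20,EberleMS23}. First, we use the fact that admitted jobs satisfy \ref{A1}--\ref{A3} to show that they complete on time. Second, we use \ref{star} to price machine time. Each admitted job adds $\OO(1/\theta)$ to the total price, and any schedule has to pay a constant for each job that it completes and that our algorithm missed.

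\section{Keeping all commitments}\label{sec:complete}

\begin{theorem}\label{thm:complete}
The look-back algorithm completes every admitted job~$j$ by time $a_j+(1+\eps)p_j\le d_j$. In particular, it is fully committed.
\end{theorem}

Throughout this section we fix one pool and consider only the jobs admitted to it. We start by showing that look-back intervals cannot overlap much on average.

\begin{lemma}\label{lem:pack}
If the look-back intervals of all jobs in a set~$F$ lie in an interval of length~$\lambda$, then $p(F)\le4\theta\lambda$.
\end{lemma}
\begin{proof}
We construct pairwise disjoint sets $E(y)\subseteq I(y)$, $y\in F$, with $|E(y)|\ge p_y/(4\theta)$. This implies the lemma. Let $H(y):=(a_y-p_y/\theta,\;a_y-p_y/(2\theta)]$ be the earlier half of $I(y)$, and set
\[
E(y):=H(y)\setminus\bigcup_{u\in F:\;p_u<p_y/2}I(u).
\]
Suppose that $p_u<p_y/2$ and that $I(u)$ meets $H(y)$. Then
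\[
a_y-\frac{p_y}\theta<a_u<a_y-\frac{p_y}{2\theta}+\frac{p_u}{\theta}<a_y ,
\]
so $u$ was counted in \ref{A2} when $y$ was admitted. Such jobs therefore have total size less than $p_y/4$, and their look-back intervals have total length less than $p_y/(4\theta)$. Since $|H(y)|=p_y/(2\theta)$, we get $|E(y)|\ge p_y/(4\theta)$.

Now consider two distinct jobs of~$F$. If their sizes differ by a factor greater than~$2$, then their sets are disjoint by construction. Otherwise, call them $u$ and~$y$, with $u$ admitted first. As $p_y/2\le p_u\le2p_y$, condition \ref{A2} for~$y$ forces $a_u\le a_y-p_y/\theta$. Thus $I(u)$ and $I(y)$ are disjoint.
\end{proof}

For an admitted job~$j$, let $N(j)$ be the set of jobs~$y$ with $p_y<p_j$ and $S(y)\cap S(j)\ne\emptyset$. These jobs may be on any machine of the pool, and they may be admitted before or after~$j$.

\begin{lemma}\label{lem:nbr}
Every admitted job~$j$ satisfies $p(N(j))\le16\theta p_j$.
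\end{lemma}
\begin{proof}
Let $y\in N(j)$. Then $a_j-2p_y<a_y<a_j+2p_j$, and $p_y<\theta p_j$ by Lemma~\ref{lem:sep}. Hence $I(y)\subseteq(a_j-(1+2\theta)p_j,\;a_j+2p_j)$. This interval has length at most $4p_j$, and Lemma~\ref{lem:pack} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The inequality $a_j+(1+\eps)p_j\le d_j$ holds because $j$ was available at time~$a_j$. Fix a machine and use induction on its jobs in order of decreasing priority. Let $z$ be the next job. By induction and $\eps\le1$, all jobs of higher priority run only within their active intervals. Let $Y$ be the set of those that run on this machine during $[a_z,a_z+(1+\eps)p_z)$. Lemma~\ref{lem:sep} gives $Y\subseteq N(z)$. It suffices to show $p(Y)\le\eps p_z$.

Consider first the jobs in~$Y$ that were admitted before~$z$. They are all active at time~$a_z$, and the machine was open for~$z$. By clause~(b), each has size at most $\eps p_z/4$. By Lemma~\ref{lem:sep}, their total size is at most $\frac{\eps p_z}{4(1-\theta)}\le\frac\eps2p_z$.

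Now let $y\in Y$ be admitted after~$z$. At that moment $z$ was active, and its machine was open for~$y$. By clause~(a), the pool had active jobs $y_1,\dots,y_{k-1}$ with
\[
p_y<p_{y_1}<\dots<p_{y_{k-1}}<p_z .
\]
The active intervals of all these jobs contain~$a_y$. Hence $y\in N_k$, where $N_0:=\{z\}$ and $N_{\ell+1}:=\bigcup_{j\in N_\ell}N(j)$. Lemma~\ref{lem:nbr} yields $p(N_{\ell+1})\le16\theta\,p(N_\ell)$, so $p(N_k)\le(16\theta)^kp_z\le\frac\eps2p_z$. Adding the two bounds finishes the proof.
\end{proof}

\section{Competitiveness: pricing the missed jobs}\label{sec:price}

Let $J_g$ be the set of jobs admitted to pool~$g$, and let $J=\bigcup_gJ_g$. We call a job \emph{missed} if it is not in~$J$.

\subsection{Prices on machine time}

For $j\in J_g$, define $\pi_j(t):=0$ for $t<a_j$ and
\begin{equation}\label{eq:price}
\pi_j(t):=\frac{p_j}{\theta\,(p_j+t-a_j)^2}+\frac{p_j}{(p_j+\theta(t-a_j))^2}\qquad\text{for }t\ge a_j .
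\end{equation}
The \emph{price} of pool~$g$ at time~$t$ is $\Pi_g(t):=\sum_{j\in J_g}\pi_j(t)$. Each of the two terms in~\eqref{eq:price} integrates to $1/\theta$ over $[a_j,\infty)$, so
\begin{equation}\label{eq:total}
\int_{-\infty}^\infty\Pi_g(t)\,dt=\frac2\theta\,|J_g| .
\end{equation}
The first term accounts for violations of \ref{A1} and the second for violations of \ref{A2}.

\begin{lemma}\label{lem:key}
Suppose that at time~$\tau$, condition \ref{A1} or \ref{A2} fails in pool~$g$ for a job of size~$p$. Then $\Pi_g(t)\ge\frac1{64p}$ for all $t\in[\tau,\tau+3p]$.
\end{lemma}
\begin{proof}
If \ref{A1} fails, then some job~$j$ that is active at~$\tau$ has $\rho:=p_j/p\in[\theta,1/\theta]$. We have $p_j+t-a_j\le3p_j+3p$. On $[\theta,1/\theta]$, the function $\rho/(1+\rho)^2$ is smallest at the endpoints, where it equals $\theta/(1+\theta)^2\ge\theta/4$. The first term of~\eqref{eq:price} is therefore at least
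\[
\frac{\rho}{9\theta(1+\rho)^2\,p}\ge\frac1{36p}.
\]
If \ref{A2} fails, then the jobs~$j$ with $p_j\le2p$ and $\tau-p/\theta<a_j\le\tau$ have total size at least $p/4$. Each of them satisfies $p_j+\theta(t-a_j)\le2p+p+3\theta p\le4p$. Their second terms add up to at least $(p/4)/(4p)^2=\frac1{64p}$.
\end{proof}

\subsection{Missed jobs are expensive}

In a sufficiently large pool, the price is high throughout the window of a missed job. This pointwise bound is what allows us to compare with migratory schedules on unrelated machines. It covers single machines when $k=1$.

\begin{lemma}\label{lem:large}
Let $x$ be a missed job and let $g$ be an eligible pool with at least $2k-1$ machines. Then $\Pi_g(t)\ge\frac1{64p_{gx}}$ for all $t\in[r_x,d_x)$.
\end{lemma}
\begin{proof}
Job~$x$ is available for~$g$ at time $\tau:=\min\{t,\,d_x-(1+\eps)p_{gx}\}$, and $0\le t-\tau\le2p_{gx}$. By \ref{star} and Lemma~\ref{lem:open}, \ref{A1} or \ref{A2} fails at~$\tau$. Now apply Lemma~\ref{lem:key}.
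\end{proof}

For Theorem~\ref{thm:ident} we cannot afford $2k-1$ machines per pool, since $k$ appears in the exponent. With only $k$ machines, a job may be missed because of \ref{A3} alone. The next lemma shows that such a job has so little slack that every schedule must run it while the price is high.

\begin{lemma}\label{lem:small}
Let $x$ be a missed job, let $g$ be any eligible pool, and let $T\subseteq[r_x,d_x)$ have measure at least $p_{gx}$. Then $\int_T\Pi_g(t)\,dt\ge\frac1{128}$.
\end{lemma}
\begin{proof}
Write $p=p_{gx}$, $r=r_x$, $d=d_x$, and $e=d-(1+\eps)p$. Job~$x$ is available throughout $[r,e]$. Call a time in $[r,e]$ \emph{expensive} if \ref{A1} or \ref{A2} fails for~$x$ at this time, and \emph{cheap} otherwise.

Consider an interval $[s,\tau]\subseteq[r,e]$ of cheap times with $0\le\tau-s\le p/2$. Let $F$ be the set of jobs in~$J_g$ of size less than~$p$ whose active intervals meet $[s,\tau]$, and let $V=p(F)$. We claim that
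\begin{equation}\label{eq:cheap}
\tau-s\le2V\qquad\text{and}\qquad\frac{\eps p}4<V<\frac p4 .
\end{equation}
By \ref{star}, condition \ref{A3} fails at every cheap time. By Lemma~\ref{lem:open}, each point of $[s,\tau]$ thus lies in the active interval of a job in~$F$ of size greater than $\eps p/4$. This gives $\tau-s\le2V$ and $V>\eps p/4$. Moreover, every $j\in F$ satisfies $\tau\ge a_j>s-2p>\tau-p/\theta$, so it is counted in \ref{A2} at time~$\tau$. As \ref{A2} holds at~$\tau$, we obtain $V<p/4$. This proves~\eqref{eq:cheap}. In particular $\tau-s<p/2$, so every closed subinterval of $[r,e]$ of length $p/2$ contains an expensive time.

\medskip\noindent\emph{Case 1: some time in $[r,e]$ is expensive.}
Let $t\in[r+p/2,d)$ and $t'=\min\{t,e\}$. If $t'\ge r+p/2$, then $[t'-p/2,t']$ is a subinterval of $[r,e]$. Otherwise $t'=e$, and $[t'-p/2,t']$ contains all of $[r,e]$. In both cases it contains an expensive time. Since $0\le t-t'\le2p$, Lemma~\ref{lem:key} gives $\Pi_g(t)\ge\frac1{64p}$. The set $T\cap[r+p/2,d)$ has measure at least $p/2$, and the lemma follows.

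\medskip\noindent\emph{Case 2: all times in $[r,e]$ are cheap.}
Then $e-r<p/2$, and we use $F$, $V$, and~\eqref{eq:cheap} for $[s,\tau]=[r,e]$. Let
\[
\sigma:=d-r-p=(e-r)+\eps p<6V\qquad\text{and}\qquad U:=[e,\,e+\sigma+V).
\]
We have $\sigma+V<p/2+\eps p+p/4<d-e$, so $U\subseteq[r,d)$. The set $[r,d)\setminus T$ has measure at most~$\sigma$, and hence $|T\cap U|\ge V$. Every $j\in F$ satisfies $p_j\le V$ and $r-2V<a_j\le e$. For $t\in U$ this yields
\[
0\le t-a_j=(t-e)+(e-r)+(r-a_j)\le7V+2V+2V ,
\]
and therefore $p_j+\theta(t-a_j)\le2V$. Summing the second terms of~\eqref{eq:price} over~$F$ gives $\Pi_g(t)\ge\frac1{4V}$ on~$U$. Thus $\int_T\Pi_g\ge\frac14$.
\end{proof}

\subsection{Finalizing the proofs of Theorems~\ref{thm:det}, \ref{thm:rand}, and \ref{thm:ident}}\label{sec:final}

Fix an optimal migratory schedule. Let $X$ be the set of missed jobs that it completes, so that $\opt\le|X|+|J|$. Let $T_{ix}\subseteq[r_x,d_x)$ be the set of times at which it runs $x$ on the eligible machine~$i$. For each~$i$ these sets are pairwise disjoint, and $\sum_i|T_{ix}|/p_{ix}\ge1$ for each $x\in X$.

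\begin{lemma}\label{lem:count}
Given an instance on unrelated machines with slack $\eps\le1$, run the look-back algorithm with one pool of $2k-1$ copies of each machine. Then the optimum on the original machines satisfies $\opt\le\big(1+\frac{128}\theta\big)|J|$.
\end{lemma}
\begin{proof}
Index the pools by the original machines. By Lemma~\ref{lem:large} and~\eqref{eq:total},
\[
\frac{|X|}{64}\le\sum_{x\in X}\sum_i\frac{|T_{ix}|}{64p_{ix}}\le\sum_i\sum_{x\in X}\int_{T_{ix}}\Pi_i(t)\,dt\le\sum_i\int_{-\infty}^{\infty}\Pi_i(t)\,dt=\frac2\theta|J| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For $\eps\le1$, take $k=1$ and let each machine be its own pool. By Theorem~\ref{thm:complete} and Lemma~\ref{lem:count}, the algorithm is fully committed and $(1+4096/\eps)$-competitive.

For $\eps>1$ we cannot simply round the slack down, since that would postpone the commitments. Let $\nu=\lfloor(1+\eps)/2\rfloor\ge(1+\eps)/4$. We simulate $\nu$ copies of each machine~$i$, each forming its own pool. On these copies, job~$j$ has size $p'_{ij}:=\frac{1+\eps}2p_{ij}$. The simulated instance has slack~$1$, and we run the look-back algorithm on it with slack~$1$ and $k=1$, so $\theta=\frac1{32}$. When $j$ is admitted to a copy of~$i$, we commit to completing it on~$i$. This happens no later than $d_j-2p'_{ij}=d_j-(1+\eps)p_{ij}$.

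The real machine~$i$ runs its committed jobs in earliest-deadline-first order, treating $a_j$ as the release date. This rule meets all deadlines if, for all $s<t$, the jobs with $a_j\ge s$ and $d_j\le t$ have total size at most $t-s$~\cite{Horn74}. By Theorem~\ref{thm:complete}, the $\nu$ copies complete these jobs within $[s,t]$, so their simulated sizes sum to at most $\nu(t-s)$. As $p'_{ij}\ge\nu p_{ij}$, the condition holds.

Finally, let $\Pi_i$ be the sum of the prices of the $\nu$ copies of~$i$. By Lemma~\ref{lem:large}, on the window of a missed job~$x$ we have $\Pi_i\ge\nu/(64p'_{ix})\ge1/(128p_{ix})$. The computation in Lemma~\ref{lem:count} now gives $|X|\le\frac{256}\theta|J|$, which is a constant competitive ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $k=\lceil\log\frac1\eps\rceil$, so that $\theta\ge\frac1{64}$. Simulate the look-back algorithm with a pool of $2k-1$ numbered copies of each machine. Before the first job arrives, draw $c\in\{1,\dots,2k-1\}$ uniformly at random. Each real machine adopts the commitments and the schedule of its $c$-th copy. By Theorem~\ref{thm:complete}, this algorithm is fully committed for every~$c$. The simulation does not depend on~$c$, so the expected throughput is $|J|/(2k-1)$. Lemma~\ref{lem:count} gives $\opt=\OO(|J|)$.
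\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Form $G=\lfloor m/k\rfloor\ge\frac m{2k}$ pools of $k$ machines each, and leave the remaining machines idle. The look-back algorithm is fully committed by Theorem~\ref{thm:complete}. For $x\in X$, the set $T_x=\bigcup_iT_{ix}$ has measure at least~$p_x$, because $x$ never runs on two machines at once. Each time lies in at most $m$ of the sets~$T_x$. For every pool~$g$, Lemma~\ref{lem:small} and~\eqref{eq:total} give
\[
\frac{|X|}{128}\le\sum_{x\in X}\int_{T_x}\Pi_g(t)\,dt\le\frac{2m}\theta|J_g| .
\]
Summing over the pools, we obtain $|X|\le\frac{256m}{G\theta}|J|\le\frac{512k}\theta|J|=2^{14}\,k\eps^{-1/k}\,|J|$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We consider $m$ identical machines and $\eps\le\frac12$. In each commitment model, the algorithm has decided by time $d_j-p_j$ whether it commits to~$j$. We use only this property. The algorithm may migrate jobs and may process jobs before committing to them.

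A \emph{batch} of size $p\le1$ released at time~$r$ consists of $m$ jobs of size~$p$ with the common window $[r,r+(1+\eps)p)$. By time $r+\eps p$, the algorithm has decided on all of them. An offline schedule can complete any collection of batches with pairwise disjoint windows. Our instances consist of nested batches of geometrically decreasing sizes. Geometric size levels also underlie the lower bounds in~\cite{LiptonT94,ChenEMSS20,SchwiegelshohnS19}.

\begin{lemma}\label{lem:cap}
Suppose that the algorithm commits to $h$ jobs from batches whose windows contain a common interval of length~$\lambda$. Then $h(\lambda-\eps)\le m\lambda$.
\end{lemma}
\begin{proof}
Each of these jobs is processed during all but at most $\eps$ time units of its window. It thus receives at least $\lambda-\eps$ units of processing in the common interval.
\end{proof}

\subsection{Randomized algorithms}

\begin{lemma}\label{lem:lbrand}
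Every randomized algorithm has competitive ratio at least $\frac18\log\frac1\eps$.
\end{lemma}
\begin{proof}
Let $D=\lfloor\log_4\frac1{2\eps}\rfloor\ge0$. We generate a random tree of batches in which a batch~$v$ at depth~$i$ has size $p_v=4^{-i}$. The root is released at time~$0$. Each batch~$v$ at depth less than~$D$ tosses an independent fair coin. On heads it has two children, released at $r_v+\frac14p_v$ and $r_v+\frac58p_v$, and on tails it has none. The windows of the children have length at most $\frac38p_v$, so they are disjoint and lie in the window of~$v$.

The expected number of batches at each depth $0,\dots,D$ is~$1$. Hence the expected number of leaves is $D/2+1$. The leaves have disjoint windows, so $\E[\opt]\ge m(D+2)/2$.

Fix a deterministic algorithm. Let $n_v$ be the number of jobs of~$v$ to which it commits, and let $s_v$ be the sum of these numbers over the proper ancestors of~$v$. The window of~$v$ has length at least $4^{-D}\ge2\eps$, so Lemma~\ref{lem:cap} gives $s_v+n_v\le2m$. With sums over the released batches at depth~$i$, define
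\[
\Phi_i=\sum_v(2m-s_v)\qquad\text{and}\qquad C_i=\sum_vn_v .
\]
Then $\Phi_0=2m$ and $C_D\le\Phi_D$.

Let $i<D$, which implies $\eps\le\frac18$, and consider a node~$v$ at depth~$i$ of the complete binary tree. Whether $v$ is released, and if so the values $s_v$ and~$n_v$, are determined by the input up to time $r_v+\eps p_v$. The coin of~$v$ affects the input only from time $r_v+\frac14p_v$ on, so it is independent of these data. On heads, the two children of a released~$v$ contribute $2(2m-s_v-n_v)$ to $\Phi_{i+1}$. Therefore $\E[\Phi_{i+1}]=\E[\Phi_i]-\E[C_i]$, and telescoping gives $\sum_{i=0}^D\E[C_i]\le2m$.

Averaging over the random choices of a randomized algorithm, its expected throughput on this distribution is also at most $2m$. Its competitive ratio is thus at least $\frac{D+2}4\ge\frac18\log\frac1\eps$.
\end{proof}

\subsection{Deterministic algorithms}

\begin{lemma}\label{lem:lbdet}
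If $\eps^{-1/m}\ge48$, then every deterministic algorithm has competitive ratio at least $\frac1{24}m\eps^{-1/m}$.
\end{lemma}
\begin{proof}
Let $b=\frac13\eps^{-1/m}\ge16$. The adversary plays nested \emph{rounds}, beginning with one round of level~$0$. The \emph{level} of a round is the number of jobs to which the algorithm has committed in the batches of the enclosing rounds.

A round of level $h\in\{0,\dots,m\}$ that starts at time~$r$ releases a batch of size~$b^{-h}$. By time $r+\eps b^{-h}<r+\frac12b^{-h}$, the algorithm has committed to some number~$a$ of its jobs. If $a=0$, the round ends and is called a \emph{leaf}. Otherwise, the adversary plays $M_a=\lfloor b^a/4\rfloor$ subrounds of level $h+a$, starting at the times
\[
r+\tfrac12b^{-h}+2\ell\, b^{-(h+a)},\qquad\ell=0,\dots,M_a-1 .
\]
Their windows are pairwise disjoint and lie in $[r,r+b^{-h})$.

We check that $h+a\le m$, which also shows that the recursion terminates. The window of the current batch has length $\lambda\ge b^{-m}=3^m\eps>(m+1)\eps$. If $h+a\ge m+1$, then it is contained in the windows of $m+1$ committed jobs. Lemma~\ref{lem:cap} then gives $\lambda\le(m+1)\eps$, a contradiction.

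For a round~$R$, let $L(R)$ be the number of leaves and $n(R)$ the number of commitments in~$R$, including all rounds nested in it. We show by induction that $L(R)\ge1+\frac b8n(R)$. This is clear for a leaf. Otherwise $a\ge1$, and $b\ge16$ implies $M_a\ge\frac{b^a}4-1\ge1+\frac{b^a}8\ge1+\frac{ab}8$. Summing the induction hypothesis over the subrounds yields
\[
L(R)\ge M_a+\frac b8\,(n(R)-a)\ge1+\frac b8\,n(R).
\]
The leaves have disjoint windows. For the outermost round~$R$, we conclude that $\opt\ge mL(R)>\frac{mb}8n(R)$, while the algorithm has throughput $n(R)$.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The randomized bound is Lemma~\ref{lem:lbrand}. For the deterministic bound, suppose first that $\eps^{-1/m}\ge48$. Then $m\le\log\frac1\eps$, so $k=m$ and Lemma~\ref{lem:lbdet} applies. Otherwise $\eps^{-1/k}<48$, because either $k=m$ or $\eps^{-1/k}\le2$. Hence $k\eps^{-1/k}\le48\lceil\log\frac1\eps\rceil\le96\log\frac1\eps$, and Lemma~\ref{lem:lbrand} applies.
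\end{proof}

\section{Conclusion}

We have determined, up to constant factors, the competitive ratio of throughput maximization with commitment on identical and on unrelated machines. The bounds cover deterministic and randomized algorithms, every slack $\eps>0$, and every $\delta\in[0,\eps]$. Neither the value of~$\delta$ nor the ability to migrate changes the order of the ratio.

Our constants are large, and finding the exact ones is open even for a single machine. Another question concerns still earlier commitment. For $\delta>\eps$, one may require a decision by time $\max\{r_j,\,d_j-(1+\delta)p_{ij}\}$. This model tends to commitment upon arrival as $\delta\to\infty$, and it would be interesting to know how fast the ratio grows. Finally, our lower bounds rely on commitment. They leave open whether a randomized algorithm without commitment can achieve a constant ratio on unrelated machines against a non-migratory optimum.

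\end{document}
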